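\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PPoA}{\mathrm{PPoA}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{The Exact Range and Rate of Asymptotic Optimality\\ in Game Theoretic Channel Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the channel allocation game of Bistritz and Leshem, in which each of $N$ users picks the least interfered of his $M$ best channels. They proved that its pure price of anarchy tends to one when $M$ is a suitable multiple of $\ln N$ and the fading has an exponentially-dominated tail. We replace both hypotheses by a necessary and sufficient condition. For any continuous fading law, let $\ell(p)$ be the interference-free rate exceeded with probability $p$. The price of anarchy tends to one in every interference regime if and only if $M\to\infty$ and $\ell(M/N)/\ell(1/N)\to1$. The main step is that pure Nash equilibria exist with high probability however slowly $M$ grows, even when no collision-free allocation is available. For exponentially-dominated tails, $m$-dependent channels and $M=N^{o(1)}$, we also show that the worst-case loss in sum-rate is asymptotic to $(2m+3)\ln M/M+\ln M/(\ln N\ln\ln N)$. The best choice of $M$ in this range loses $1/\ln N$, which improves on the original choice by a factor of order $\ln\ln N$.
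\end{abstract}

\begin{IEEEkeywords}
Frequency-selective fading, resource allocation, random games, price of anarchy, random bipartite graphs.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{W}{hen} many links share a frequency-selective medium without a controller, each must choose a channel from its own measurements. Bistritz and Leshem \cite{BL15,BL} proposed a simple rule. Each user keeps a list of his $M$ best resource elements (REs) and transmits on the listed RE with the least interference. This defines the M-Frequency-Selective Interference Game (M-FSIG).

The main theorem of \cite{BL} concerns $N$ users and $N$ REs with $m$-dependent gains. It states that if the fading has an exponentially-dominated tail and $M=(m+1)(e+\varepsilon)\ln N$, then the pure price of anarchy (PPoA) tends to one in probability, whatever the strength of the interference.

The logarithm is used there to produce an equilibrium, namely a perfect matching of users to listed REs. That argument cannot reach much smaller $M$. For independent gains, the same authors showed in \cite{BLfb} that $M\ge2(1+\varepsilon)\ln N$ gives a perfect matching with high probability and that $M\le\ln N$ does not. Without a perfect matching, every equilibrium has users who share an RE and are content to do so. Such a profile need not exist, since games with asymmetric interference can fail to have a pure equilibrium \cite{SHS}. The tail hypothesis is also restrictive. It excludes log-normal shadowing and the power-law tails of composite fading \cite{MEF}.

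More is known about centralized allocation. Lifshits and Tadevosian \cite{LT} found the asymptotic expected value of the optimal assignment for i.i.d.\ entries with a slowly varying quantile function. Glazner and Leshem \cite{GL} studied the max-min fair assignment through threshold graphs. These works do not concern equilibria. The dynamics of random interference games were studied in \cite{BLdyn}, for approximate best responses. We know of no later extension of the main theorem of \cite{BL}.

\subsection{Contributions of this paper}

\subsubsection{The Exact Range of Optimality}
Theorem \ref{thm:main} identifies all continuous fading laws and all sequences $M$ for which the conclusion of \cite{BL} holds. No tail or moment assumption is made. For Rayleigh, Rician and Nakagami fading, the admissible sequences include every diverging $M\le N^{1-\varepsilon}$.

\subsubsection{Equilibria Without Perfect Matchings}
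Theorem \ref{thm:exist} shows that a pure equilibrium exists with high probability whenever $M\to\infty$. The laws of the interference gains may depend arbitrarily on the pair of users and on $N$. We build small stable groups of sharing users by a Ramsey argument, and place strong interferers on all the REs to which these users could escape.

\subsubsection{The Exact Rate of Convergence}
For the fading laws of \cite{BL}, Theorem \ref{thm:rate} gives the worst-case value of $\PPoA-1$ with sharp constants. The upper bound refines the counting argument of \cite{BL}. The lower bound adapts the method of Frieze \cite{Frieze}, which Perkins and Wang \cite{PW} applied to independent sets with prescribed sides in random bipartite graphs.

\subsection{Outline}
Section II gives the model. Section III defines the game and its bipartite graph. Section IV contains the main theorem, and Section V the rate of convergence. Section VI concludes. The longer proofs are in the appendices.

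\section{System Model}

There are $N$ users and $N$ REs, both indexed by $\{1,\dots,N\}$. User $j$ transmits with power $P_j$, the noise variance is $N_0$, and $h_{j,n,k}$ is the gain from transmitter $j$ to receiver $n$ on RE $k$. We fix an integer $m\ge0$ and a constant $\Lambda\ge1$, and write
\[
b=m+1,\qquad\kappa=2m+1 .
\]
Limits are taken as $N\to\infty$, and w.h.p.\ means with probability tending to one. The symbols $o_P$ and $O_P$ denote order in probability.

\subsection{Channel Gain Assumptions}

\begin{defn}\label{def:channel}
Let $F$ be a continuous distribution function on $(0,\infty)$ that does not depend on $N$. An \emph{$m$-dependent channel with fading law $F$} satisfies the following for each $N$.
\begin{enumerate}
\item The $N^2$ vectors $(h_{j,n,k})_k$ are independent. The entries of each vector are identically distributed and almost surely nonzero.
\item In each vector and for each $i$, the entries with $k\le i$ are independent of those with $k>i+m$.
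\item $P_n|h_{n,n,k}|^2/N_0=\rho_nX_{n,k}$, where $X_{n,k}$ has law $F$ and $\rho_n\in[1/\Lambda,\Lambda]$ is a constant.
\end{enumerate}
\end{defn}

This is the model of \cite{BL}, with independence stated in the joint form used in its proofs and with the range of the scales $\rho_n$ made explicit. The \emph{cross gains} are $c_{j,n,k}=P_j|h_{j,n,k}|^2/N_0$ for $j\ne n$. Their laws are unrestricted and may depend on $j$, $n$ and $N$.

A set of REs is \emph{separated} if any two of its elements differ by more than $m$. The entries of a gain vector on a separated set are i.i.d. Each residue class modulo $b$ is separated.

\subsection{Performance}

In a profile $\ba=(a_1,\dots,a_N)$, user $n$ transmits on RE $a_n$. His interference on RE $k$ is $I_{n,k}(\ba)=\sum_{j\ne n:\,a_j=k}c_{j,n,k}$. Given weights $w_n\in[1/\Lambda,\Lambda]$, the weighted sum-rate in nats and its optimum are
\[
W(\ba)=\sum_n w_n\ln\Bigl(1+\frac{\rho_nX_{n,a_n}}{1+I_{n,a_n}(\ba)}\Bigr),\qquad W^*=\max_{\ba}W(\ba).
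\]

For $0<p<1$ let $\bar q(p)=\min\{x:F(x)\ge1-p\}$, and let $\bar q(1)=0$. Define
\[
\ell(p)=\ln(1+\bar q(p)),\qquad \ell_n(p)=\ln(1+\rho_n\bar q(p)).
\]
Since $F$ is continuous, $\Pr(X_{n,k}>\bar q(p))=p$ and $\ell$ is strictly decreasing. The map $u\mapsto\ln(1+\rho_n(e^u-1))$ vanishes at $0$ and has derivative in $[1/\Lambda,\Lambda]$ for $u\ge0$. Hence
\begin{equation}\label{eq:lip}
\ell/\Lambda\le\ell_n\le\Lambda\ell,\qquad|\ell_n(p)-\ell_n(p')|\le\Lambda|\ell(p)-\ell(p')|.
\end{equation}
We call $\ell$ \emph{slowly varying} if $\ell(tp)/\ell(p)\to1$ as $p\to0$ for every $t>0$. By monotonicity it is enough to check $t=2$.

\section{The M-Frequency-Selective Interference Game}

\begin{defn}[\cite{BL}]
Let $1\le M\le N$, and let $X_n^{(M)}$ be the $M$-th largest of $X_{n,1},\dots,X_{n,N}$. The \emph{list} of user $n$ is $\M_n=\{k:X_{n,k}\ge X_n^{(M)}\}$. In the M-FSIG his utility is $\ln\bigl(1+\rho_nX_n^{(M)}/(1+I_{n,a_n}(\ba))\bigr)$ if $a_n\in\M_n$, and zero otherwise.
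\end{defn}

Thus $\ba$ is a pure Nash equilibrium (PNE) exactly when each user is on an RE of least interference in his list. We set $\PPoA=W^*/\min W(\ba)$, where the minimum is over all PNE, and $\PPoA=\infty$ if there is none. A user is \emph{sharing} if someone else is on his RE. Almost surely, tied gains occur only at indices within $m$ of each other, so $M\le|\M_n|\le M+m$.

\subsection{The Bipartite Graph of Users and Resources}

Let $B$ be the bipartite graph joining each user to the REs in his list. For $0<d<N$, let $H(d)$ join $n$ to $k$ when $X_{n,k}>\bar q(d/N)$. The degree $D_n(d)$ of user $n$ in $H(d)$ is a sum of $m$-dependent indicators, so
\begin{equation}\label{eq:var}
\E D_n(d)=d,\qquad\operatorname{Var}D_n(d)\le\kappa d.
\end{equation}
A \emph{hole} is a set $S$ of users and a set $E$ of REs with no edge between them. The next three lemmas are proved in Appendix \ref{app:graph}.

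\begin{lem}\label{lem:list}
(a) If $Q$ is separated, then $\Pr(Q\subseteq\M_n)\le(\kappa M/N)^{|Q|}$. (b) If $M\ge2\kappa$, then $\Pr(k\in\M_n)\ge M/(8N)$ for all $k$.
\end{lem}

\begin{lem}\label{lem:hole}
Fix $\theta,\varepsilon>0$ and put $x(d)=(1+\varepsilon)(1+b/\theta)N\ln d/d$.
\begin{enumerate}
\item[(a)] For any sequence $16\le d<N$, w.h.p.\ $H(d)$ has no hole with $|S|\ge x(d)$ and $|E|\ge\theta x(d)$.
\item[(b)] If $M\to\infty$, then w.h.p.\ $B$ has no hole with $|S|\ge x(M)$ and $|E|\ge\theta x(M)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:sparse}
For each $\delta\in(0,1)$ there is $\xi>0$ such that, if $M\to\infty$, the following holds w.h.p. In every subgraph of $B$, any $t\le\xi N$ vertices on one side that all have degree at least $\delta M$ have at least $t$ neighbors in total.
\end{lem}

The vertices missed by a maximal matching form a hole with equal sides. Lemma \ref{lem:hole}(a) with $\theta=\varepsilon=1$ therefore shows that, for $16\le d<N$, w.h.p.
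\begin{equation}\label{eq:maximal}
\text{every maximal matching of $H(d)$ misses at most $2(m+2)N\ln d/d$ users.}
\end{equation}
Every matching extends to an interference-free profile, so its total rate is a lower bound on $W^*$.

\section{A Single Condition Decides When the M-FSIG is Asymptotically Optimal}

\begin{thm}[Main Theorem]\label{thm:main}
Fix $m\ge0$, a continuous fading law $F$ and a sequence $M=M_N$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $m$-dependent channel with fading law $F$ and all bounded weights, $\PPoA\to1$ in probability.
\item[(ii)] $M\to\infty$ and $\ell(M/N)/\ell(1/N)\to1$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Assume (ii). By Theorem \ref{thm:exist}, a PNE exists w.h.p. By Proposition \ref{prop:share}, the largest number of sharing users in a PNE is $o_P(N)$.

Put $V=\sum_nw_n\ell_n(1/N)$, so that $V\ge\Lambda^{-2}N\ell(1/N)$. Lemma \ref{lem:slow} gives $\ell(2M/N)\sim\ell(1/N)$ and shows that the error term in Proposition \ref{prop:order}(a) is $o_P(V)$. Hence $W^*\le(1+o_P(1))V$. By Proposition \ref{prop:order}(b) and \eqref{eq:lip}, the worst PNE has $W(\ba)\ge(1-o_P(1))V$. This proves (i).

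The converse is Theorem \ref{thm:nec}.
\end{IEEEproof}

\begin{cor}
Some sequence $M$ satisfies (i) if and only if $\ell$ is slowly varying.
\end{cor}

\begin{IEEEproof}
Necessity is in Lemma \ref{lem:slow}. If $\ell$ is slowly varying, then $\ell(t/N)/\ell(1/N)\to1$ for each fixed $t$, so (ii) holds when $M$ diverges slowly enough.
\end{IEEEproof}

For diverging $M$, the second part of (ii) takes the following forms.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Fading law & Order of $\ell(p)$ & Condition on $M$\\\hline
Bounded & $1$ & $M=o(N)$\\
Exponentially-dominated tail & $\ln\ln(1/p)$ & $\ln\ln(N/M)\sim\ln\ln N$\\
Log-normal & $\sqrt{\ln(1/p)}$ & $M=N^{o(1)}$\\
Power-law tail & $\ln(1/p)$ & $M=N^{o(1)}$\\\hline
\end{tabular}
\end{center}
Some laws require $M=o(\ln N)$. For instance, if $\ln\ell(p)=\ln(1/p)/\ln\ln(1/p)$ for small $p$, the condition is $\ln M=o(\ln\ln N)$.

\subsection{Asymptotic Existence and Structure of the Equilibria}

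\begin{thm}\label{thm:exist}
If $M\to\infty$, then w.h.p.\ the M-FSIG has a PNE.
\end{thm}

\begin{IEEEproof}
See Appendix \ref{app:exist}.
\end{IEEEproof}

The difficulty is visible with three users confined to two REs. If user $i$ suffers more from user $i+1$ than from user $i+2$ (indices modulo $3$), no placement is stable. Correlated gains make users have several REs in common, so such cycles cannot be ignored. We show that among many users with the same common REs, some subset can always overfill these REs in a stable way. Each such group saves at least one RE. The REs saved compensate for those that appear in few lists.

\begin{prop}\label{prop:share}
If $M\to\infty$ and $\varepsilon>0$, then w.h.p.\ every PNE has at most $(2m+3+\varepsilon)N\ln M/M$ sharing users.
\end{prop}

\begin{IEEEproof}
Let $S$ be the set of sharing users and $E$ the set of empty REs. As observed in \cite{BL}, $|E|\ge|S|/2$, because $|E|$ equals $|S|$ minus the number of shared REs. Also $(S,E)$ is a hole of $B$, because a sharing user would move to an empty listed RE. Apply Lemma \ref{lem:hole}(b) with $\theta=1/2$.
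\end{IEEEproof}

A similar bound holds after one round of play, a measure of convergence studied in \cite{MV}.

\begin{prop}\label{prop:round}
Let $M\to\infty$ and $\varepsilon>0$. Start with every user on his list, and let the users take turns one at a time in any order. A user stays if he is at a best response, and otherwise moves to one. Then w.h.p.\ every profile reached after all users have had a turn has at most $(2m+4+\varepsilon)N\ln M/M$ sharing users.
\end{prop}

\begin{IEEEproof}
A user who is alone never moves. So the set $E$ of currently empty REs has been empty throughout. A user whose list meets $E$ was therefore alone just after his latest turn. Two such users are on different REs, as one sees from the later of their latest turns. Hence there are at most $N-|E|$ of them, and at least $|E|$ lists avoid $E$. Lemma \ref{lem:hole}(b) with $\theta=1$ gives $|E|\le(m+2+\varepsilon/2)N\ln M/M$. At most $2|E|$ users are sharing.
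\end{IEEEproof}

Under (ii), the proof of Theorem \ref{thm:main} shows that all these profiles are asymptotically optimal, whether or not play converges.

\subsection{Order Statistics of Fading Channels}

Define $\Phi(p)=\int_0^1[\ell(up)-\ell(p)]\,du$. For $X$ with law $F$,
\begin{equation}\label{eq:phi}
\E\bigl(\ln(1+X)-\ell(p)\bigr)_+=p\,\Phi(p).
\end{equation}

\begin{prop}\label{prop:order}
Let $Y_n=\ln(1+\rho_n\max_kX_{n,k})$ and $V=\sum_nw_n\ell_n(1/N)$.
\begin{enumerate}
\item[(a)] We have $\sum_nw_n(Y_n-\ell_n(1/N))_+=O_P(N\Phi(1/N))$. In particular, $W^*\le V+O_P(N\Phi(1/N))$.
\item[(b)] Let $2M<N$. There is a random set $\mathcal L$ of users with $\E|\mathcal L|\le2\kappa N/M$ such that, if all users are on their lists and $S$ is the set of sharing users, then
\[
W(\ba)\ge\sum_nw_n\ell_n(2M/N)-\sum_{n\in S\cup\mathcal L}w_n\ell_n(1/N).
\]
\end{enumerate}
\end{prop}

\begin{IEEEproof}
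(a) Bound the excess of the maximum by the sum of the $N$ excesses. By \eqref{eq:lip} and \eqref{eq:phi}, $\E(Y_n-\ell_n(1/N))_+\le\Lambda\Phi(1/N)$. Now use Markov's inequality and $W^*\le\sum_nw_nY_n$.

(b) Let $\mathcal L=\{n:D_n(2M)<M\}$. Its expected size is bounded by \eqref{eq:var} and Chebyshev's inequality. A user outside $S\cup\mathcal L$ has rate at least $\ell_n(2M/N)$.
\end{IEEEproof}

\begin{lem}\label{lem:slow}
Condition (ii) implies that $M/N\to0$ and that $\ell$ is slowly varying. If $\ell$ is slowly varying, then $\Phi(p)=o(\ell(p))$ as $p\to0$.
\end{lem}

\begin{IEEEproof}
If $M/N\ge c>0$ along a subsequence, then eventually $\ell(M/N)/\ell(1/N)\le\ell(c)/\ell(c/2)<1$ along it, contrary to (ii). For small $p$ and $N=\lceil1/p\rceil$ we have $1/N\le p$ and $2p\le M/N$. Thus $\ell(2p)/\ell(p)\ge\ell(M/N)/\ell(1/N)\to1$.

If $\ell$ is slowly varying, then $\ell(p/2)\le\sqrt2\,\ell(p)$ for all small $p$. Iterating gives $\ell(up)/\ell(p)\le\sqrt{2/u}$ for $0<u\le1$. Dominated convergence proves the last claim.
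\end{IEEEproof}

\subsection{Necessity of the Condition}

All our lower bounds use one example, in which each frequency band has $m+1$ time slots and the interference is strong.

\begin{defn}
Let $b$ divide $N$. In the \emph{test channel of order $m$}, the REs form $N/b$ bands of $b$ consecutive REs. The gains $X_{n,k}$ are constant on each band and independent between bands. All $w_n$ and $\rho_n$ equal one, and all cross gains equal $N^2\bar q(N^{-3})$.
\end{defn}

The test channel of order $0$ is defined for every $N$ and is $m$-dependent for every $m$.

\begin{thm}\label{thm:nec}
If $\PPoA\to1$ in probability for the test channel of order $0$, then condition (ii) holds.
\end{thm}

\begin{IEEEproof}
See Appendix \ref{app:test}.
\end{IEEEproof}

\section{The Best Choice of $M$ Loses a Fraction $1/\ln N$ of the Sum-Rate}

Following \cite{BL}, $F$ has an \emph{exponentially-dominated tail} if $1-F(x)\sim\alpha x^\beta e^{-\lambda x^\gamma}$ as $x\to\infty$, for some $\alpha,\lambda,\gamma>0$ and real $\beta$. The property is the same for the amplitude and for the power. For $\omega\ge1$ put
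\[
\Delta_\omega=\omega(2m+3)\frac{\ln M}{M}+\frac{\ln M}{\ln N\,\ln\ln N}.
\]
The first term is the cost of sharing. The second is the cost of treating all listed REs as equally good. Considering $M\le\ln N$ and $M\ge\ln N$ separately shows that $\Delta_\omega\ge1/\ln N$ for $M\ge3$ and large $N$.

\begin{thm}[Rate of Convergence]\label{thm:rate}
Let $F$ have an exponentially-dominated tail, and let $M\to\infty$ with $\ln M=o(\ln N)$.
\begin{enumerate}
\item[(a)] For every $m$-dependent channel with fading law $F$, and weights with $\max_nw_n/\min_nw_n\le\omega$ for a constant $\omega$,
\[
\PPoA\le1+(1+o_P(1))\Delta_\omega .
\]
\item[(b)] For the test channel of order $m$, $\PPoA=1+(1+o_P(1))\Delta_1$.
\end{enumerate}
\end{thm}

The proof uses the following estimates, proved in Appendix \ref{app:tail}.

\begin{lem}\label{lem:tail}
Let $F$ have an exponentially-dominated tail. As $p\to0$, we have $\Phi(p)=O(1/|\ln p|)$ and $\ell_n(p)\sim\gamma^{-1}\ln|\ln p|$. If $d\to\infty$ and $\ln d=o(\ln N)$, then
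\[
\frac{\ell_n(d/N)}{\ell_n(1/N)}=1-(1+o(1))\frac{\ln d}{\ln N\,\ln\ln N}.
\]
These estimates are uniform in $n$ and also hold with $\ell$ in place of $\ell_n$.
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:rate}]
A PNE exists w.h.p.\ by Theorem \ref{thm:exist}. Proposition \ref{prop:order}(a) and Lemma \ref{lem:tail} give $W^*\le(1+o_P(1/\ln N))V$. By Proposition \ref{prop:order}(b) and Lemma \ref{lem:tail}, every PNE satisfies
\[
\frac{W(\ba)}{V}\ge1-(1+o(1))\Bigl(\frac{\ln M}{\ln N\,\ln\ln N}+\omega\frac{|S|+|\mathcal L|}{N}\Bigr).
\]
Here $|\mathcal L|=O_P(N/M)$, and $|S|$ is bounded by Proposition \ref{prop:share}. Since $1/\ln N\le\Delta_\omega\to0$, part (a) follows. The lower bound in (b) is proved in Appendix \ref{app:test}.
\end{IEEEproof}

For equal weights, the choice $M=(m+1)(e+\varepsilon)\ln N$ of \cite{BL} has worst-case loss
\[
\Delta_1\sim\frac{2m+3}{(m+1)(e+\varepsilon)}\cdot\frac{\ln\ln N}{\ln N}.
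\]
The choice $M=\lceil\ln N\,(\ln\ln N)^2\rceil$ gives $\Delta_\omega\sim1/\ln N$ for every fixed $m$ and $\omega$. By part (b), no $M$ in the range of the theorem does asymptotically better.

\section{Conclusion}

The M-FSIG is asymptotically optimal in all interference regimes exactly when $M$ diverges and the rate quantiles at levels $M/N$ and $1/N$ are asymptotically equal. Perfect matchings are not needed for equilibria to exist or to be efficient. For the usual fading laws, the worst-case loss has an explicit leading term that does not depend on the law.

We have kept $m$ fixed and the numbers of users and REs equal, as in \cite{BL}. We do not prove that the fictitious play algorithm of \cite{BL} converges. Proposition \ref{prop:round} shows that sequential best responses reach an asymptotically optimal sum-rate without convergence.

\appendices

\section{Proofs for the User-Resource Graph}\label{app:graph}

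\begin{IEEEproof}[Proof of Lemma \ref{lem:list}]
(a) Extend $Q$ to a maximal separated set $Q'$, so that $|Q'|\ge N/\kappa$. We may assume $M\le|Q'|$, since otherwise the bound exceeds one. Every element of $\M_n\cap Q'$ is among the $M$ best REs of $Q'$. These form a uniformly random $M$-subset of $Q'$, which contains $Q$ with probability at most $(M/|Q'|)^{|Q|}$.

(b) Let $\tau=\bar q(M/(4N))$. The event $X_{n,k}>\tau$ has probability $M/(4N)$. Independently of it, with probability at least $1/2$, fewer than $M/2$ indices $k'$ with $|k'-k|>m$ have $X_{n,k'}>\tau$; this is Markov's inequality. If both events occur, fewer than $M/2+\kappa\le M$ entries exceed $\tau$, and $k\in\M_n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:hole}]
(a) Put $x=x(d)$, $s=\lceil x\rceil$ and $r=\lceil\theta x/b\rceil$. A hole as in the statement contains a hole with $s$ users and a separated set of $r$ REs. Both $s$ and $r$ are at least $N\ln d/d\ge eN/d$, so $\binom Ns\binom Nr\le d^{s+r}$. Moreover,
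\[
\frac1s+\frac1r\le\frac{1+b/\theta}{x}=\frac{d}{(1+\varepsilon)N\ln d}.
\]
The $sr$ possible edges are independent. So the probability that such a hole exists is at most $d^{s+r}e^{-srd/N}\le d^{-\varepsilon(s+r)}$. This tends to zero because $s\ln d\ge N\ln^2d/d\ge\ln^2N$.

(b) Let $d=(1-\eta)M$ for a small fixed $\eta>0$. By \eqref{eq:var}, $\Pr(D_n(d)>M)\le\kappa/(\eta^2M)$. Hence only $o_P(N\ln M/M)$ users have $D_n(d)>M$. For every other user, all edges of $H(d)$ are edges of $B$. Deleting the exceptional users from a hole of $B$ thus leaves a hole of $H(d)$. For small enough $\eta$, part (a) with $\varepsilon/2$ excludes it.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:sparse}]
Take $\xi=(\delta/(e\kappa b))^2$. If the conclusion fails, then for some $1\le t\le\xi N$ there are $t$ users and $t$ REs spanning at least $\delta Mt$ edges. At least $u=\lceil\delta Mt/b\rceil$ of these edges end in one residue class modulo $b$. By Lemma \ref{lem:list}(a) and the independence of the lists, for fixed sets this has probability at most
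\[
b\binom{t^2}{u}\Bigl(\frac{\kappa M}{N}\Bigr)^u\le b\Bigl(\frac{e\kappa bt}{\delta N}\Bigr)^u\le b\Bigl(\frac tN\Bigr)^{u/2}.
\]
There are at most $(eN/t)^{2t}$ choices of the sets. For large $M$ the total probability is at most $b\sum_{t\ge1}(e^2\xi^{\delta M/(2b)-2})^t\to0$.
\end{IEEEproof}

\section{Proof of the Existence of Equilibria}\label{app:exist}

We begin with a deterministic statement about cross gains that do not depend on the RE.

\begin{lem}\label{lem:ramsey}
For each $r\ge1$ there is $T(r)$ with the following property. Given at least $T(r)$ users and positive numbers $c_{j,n}$ for $j\ne n$, there are $r$ disjoint classes of one or two users, not all singletons, such that
\[
c_{n',n}\le\max_{j\in Q}c_{j,n}
\]
whenever $n\ne n'$ are in the same class and $Q$ is another class.
\end{lem}

\begin{IEEEproof}
Order the users. Color each triple $x<y<z$ by the outcomes of three comparisons: $c_{x,y}$ with $c_{z,y}$, $c_{x,z}$ with $c_{y,z}$, and $c_{y,x}$ with $c_{z,x}$. By Ramsey's theorem for triples, if $T(r)$ is large there are users, relabeled $1,\dots,2r$ in order, on which each comparison always goes the same way. In particular, $c_{j,i}$ is monotone in $j$ on each side of $i$. Reversing the order if necessary, we may assume that
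\begin{equation}\label{eq:left}
c_{x,y}\ge c_{z,y}\quad\text{for all }x<y<z.
\end{equation}

Suppose first that $c_{x,z}\ge c_{y,z}$ for all $x<y<z$. Take the classes $\{1\},\dots,\{r-1\},\{r,r+1\}$. The required inequality holds for $n=r+1$ by this supposition, and for $n=r$ by \eqref{eq:left}.

Otherwise $c_{x,z}\le c_{y,z}$ for all $x<y<z$. Take the classes $\{i,i+r\}$ for $1\le i\le r$. Every other class has a member $y$ with $i<y<i+r$, which settles $n=i+r$. For $n=i$, a class $\{i',i'+r\}$ with $i'<i$ is handled by \eqref{eq:left}. If $i'>i$, then $i<i'<i+r<i'+r$, and monotonicity gives $c_{i+r,i}\le\max(c_{i',i},c_{i'+r,i})$.
\end{IEEEproof}

Set $T=\max_{r\le\kappa}T(r)$, $\zeta=4^{-m-1}T^{-2}$ and $\delta=\zeta/16$. For each user $n$ choose a number $t_n$, a quantile of the average law of his cross gains, such that
\begin{equation}\label{eq:tn}
\sum_{j\ne n}\Pr(c_{j,n,k}>t_n)\le\zeta N\le\sum_{j\ne n}\Pr(c_{j,n,k}\ge t_n).
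\end{equation}
These sums do not depend on $k$. A user $j\ne n$ is a \emph{blocker} of $n$ at $k$ if $k\in\M_j$ and $c_{j,n,k}\ge t_n$. Let $\mathcal V_k$ be the set of REs $k'$ with $|k'-k|\le m$.

\begin{defn}
A \emph{cell} with center $k$ consists of a set $C$ with $k\in C\subseteq\mathcal V_k$, a set $U$ of more than $|C|$ users, and a map $\phi:U\to C$ that puts one or two users on each RE of $C$. We require that $\M_n\cap\mathcal V_k=C$ for all $n\in U$. We also require that, whenever $n\ne n'$ and $\phi(n)=\phi(n')$,
\begin{equation}\label{eq:cell}
c_{n',n,\phi(n)}\le t_n\quad\text{and}\quad c_{n',n,\phi(n)}\le\sum_{j:\,\phi(j)=k'}c_{j,n,k'}\quad\text{for all }k'\in C\setminus\{\phi(n)\}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:cell}
If $M\to\infty$, the probability that $k$ is the center of a cell tends to one, uniformly in $k$.
\end{lem}

\begin{IEEEproof}
At most $4^m$ subsets of $\mathcal V_k$ contain $k$. By Lemma \ref{lem:list}(b) and two applications of the pigeonhole principle, there are such a subset $C$ and a set $A$ of at least $4^{-m}N$ users with
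\[
\Pr(\M_n\cap\mathcal V_k=C)\ge p:=4^{-m}M/(8N)\qquad(n\in A).
\]
Using extra coin tosses, declare each user of $A$ \emph{active} independently with probability exactly $p$, in such a way that active users have $\M_n\cap\mathcal V_k=C$.

Let $G=\lfloor\sqrt M\rfloor$. The number of active users is binomial with mean at least $16^{-m}M/8$, so w.h.p.\ it is at least $GT$. Given this, draw $G$ successive disjoint groups of $T$ active users at random. By symmetry, the drawn users form a uniformly random sequence of distinct elements of $A$, independent of the cross gains.

Condition on the earlier groups and on the cross gains within them. The next group is uniform among the remaining users of $A$, who number at least $|A|/2+1$ for large $N$. The cross gains within it have not been exposed. By \eqref{eq:tn}, the expected number of ordered pairs in this group with $c_{j,n,k}>t_n$ is at most $2T^2\zeta N/|A|\le1/2$. So with probability at least $1/2$ there is no such pair. In that event Lemma \ref{lem:ramsey}, with $r=|C|$ and $c_{j,n}=c_{j,n,k}$, gives a pair $(U,\phi)$ that satisfies \eqref{eq:cell} when every cross gain is replaced by its value on RE $k$.

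Described by positions within the group, $(U,\phi)$ has at most $(\kappa+1)^T$ possible patterns. Hence one fixed pattern satisfies the modified conditions with probability at least $\frac12(\kappa+1)^{-T}$. For fixed users and a fixed pattern, \eqref{eq:cell} involves only the variables $c_{j,n,\phi(j)}$, one from each gain vector. Their joint law is that of the variables $c_{j,n,k}$. The same pattern therefore satisfies the true conditions \eqref{eq:cell} with the same probability.

Consequently all $G$ groups fail to contain a cell with probability at most $(1-\frac12(\kappa+1)^{-T})^G\to0$.
\end{IEEEproof}

Below we use $|\M_n|\le2M$ and the Chernoff bound: a sum of independent indicators with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$.

\begin{lem}\label{lem:cells}
Let $M\to\infty$ with $M\le\ln^2N$. Then w.h.p.\ any two lists have at most $2b$ REs in common, and there are $g=\lceil N/M^8\rceil$ cells with the following properties.
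\begin{enumerate}
\item[(P1)] Their centers are at pairwise distance greater than $6$ in $B$.
\item[(P2)] The lists of two users of the same cell intersect exactly in its set $C$.
\item[(P3)] Each user $n$ of a cell has at least $\delta M$ blockers at every RE of $\M_n$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
More than $2b$ common REs would include three in one residue class. By Lemma \ref{lem:list}(a), this occurs for some pair of users with probability at most $N^5(\kappa M/N)^6\to0$.

By Lemma \ref{lem:cell} and Markov's inequality, all but $o_P(N)$ REs are centers. Choose one cell at each center. If (P2) fails at center $k$, then two lists contain both $k$ and some $k'\notin\mathcal V_k$. The expected number of such $k$ is at most $N^4(\kappa M/N)^4=o(N)$.

The number of blockers of $n$ at a given RE is a sum of independent indicators and is independent of $\M_n$. Its mean is at least $\zeta M/8=2\delta M$, by \eqref{eq:tn} and Lemma \ref{lem:list}(b). So user $n$ violates (P3) with probability at most $2Me^{-\delta M/4}$. He belongs to at most $2M$ of the chosen cells. Thus (P3) fails for $o_P(N)$ cells, and w.h.p.\ at least $N/2$ cells satisfy (P2) and (P3).

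Now count the paths of $B$ that join two REs and pass through $i\le3$ users. The first user and his two REs can be chosen in at most $N(2M)^2$ ways. By Lemma \ref{lem:list}(a), each further user and RE multiplies the expected count by at most $2\kappa M^2$. The expected total is $O(NM^6)$, so w.h.p.\ at most $NM^7$ pairs of REs are within distance $6$. Tur\'an's theorem then selects at least $(N/2)/(4M^7+1)\ge g$ of the remaining centers that satisfy (P1).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:exist}]
Passing to subsequences, assume that either $M\le\ln^2N$ always or $M>\ln^2N$ always. In the first case take the $g$ cells of Lemma \ref{lem:cells}. In the second take no cells and put $g=0$.

Call an RE \emph{weak} if its degree in $B$ is below $\delta M$. By Lemma \ref{lem:list}(b), a given RE is weak with probability at most $e^{-M/64}$. In both cases, w.h.p.\ at most $g$ REs are weak. Assume this, together with the conclusions of Lemma \ref{lem:hole}(b) for $\theta=\varepsilon=1$ and of Lemma \ref{lem:sparse} for our $\delta$.

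\emph{Step 1: The residual graph.}
The users of a cell and the REs on their lists lie within distance $2$ of its center. By (P1), these sets are disjoint for different cells, and no list meets them for two different cells. Let $\mathcal U$ and $\mathcal K$ be the users and the REs that belong to no cell. Each cell has more users than REs, so
\[
|\mathcal K|\ge|\mathcal U|+g.
\]
Call an RE of $\mathcal K$ \emph{guarded} if it is on the list of a cell user. By (P1) and (P2) this user is unique, and we call him its \emph{owner}. There are at most $4\kappa Mg=o(N)$ guarded REs. Let $B'$ be the subgraph of $B$ induced on $\mathcal U\cup\mathcal K$, except that at a guarded RE we keep only the edges to blockers of its owner at that RE.

A user of $\mathcal U$ loses only REs on the lists of one cell. That cell has at most $2\kappa$ users, so he loses at most $4\kappa b$ edges. A guarded RE keeps at least $\delta M$ edges by (P3), since its owner is the only cell user adjacent to it. An unguarded RE of $\mathcal K$ loses no edge. Hence every vertex of $B'$ other than the weak REs has degree at least $\delta M$.

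\emph{Step 2: Two matchings.}
By Lemma \ref{lem:sparse} and Hall's theorem, $B'$ has a matching that covers the guarded REs.

It also has one that covers $\mathcal U$. Otherwise some $S\subseteq\mathcal U$ has fewer than $|S|$ neighbors in $B'$, and Lemma \ref{lem:sparse} gives $|S|>\xi N$. Let $E$ consist of the REs of $\mathcal K$ that are not weak and have no $B'$-neighbor in $S$. Then
\[
|E|>|\mathcal K|-|S|-g\ge|\mathcal U\setminus S|.
\]
All $B'$-neighbors of $E$ lie in $\mathcal U\setminus S$, so Lemma \ref{lem:sparse} gives $|E|>\xi N$. But $S$ and the unguarded REs of $E$ now form a hole of $B$ with both sides larger than $\xi N/2$. This contradicts Lemma \ref{lem:hole}(b).

\emph{Step 3: The equilibrium.}
The Mendelsohn--Dulmage theorem \cite{MD} states that if one matching of a bipartite graph covers a set on one side, and another covers a set on the other side, then a single matching covers both sets. So a matching of $B'$ covers $\mathcal U$ and all guarded REs. Place the users of $\mathcal U$ by this matching, and the users of each cell by its map $\phi$.

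A user who is alone has no interference and is at a best response. A sharing user $n$ belongs to a cell. By \eqref{eq:cell}, he does not gain by moving within $C$, and his interference is at most $t_n$. Every RE of $\M_n\setminus C$ is owned by $n$ and so is occupied by one of his blockers. His interference there would be at least $t_n$. The profile is a PNE.
\end{IEEEproof}

\section{Exponentially-Dominated Tail Distributions}\label{app:tail}

\begin{IEEEproof}[Proof of Lemma \ref{lem:tail}]
For large $y$ let $\psi(y)=\ln(\lambda e^{\gamma y}-\beta y-\ln\alpha)$. Then $\psi'(y)\to\gamma$ as $y\to\infty$. The tail assumption gives
\[
\psi(\ln\bar q(p))=\ln\bigl(|\ln p|+o(1)\bigr)=\ln|\ln p|+o(1/|\ln p|).
\]
The derivative of $y\mapsto\ln(1+\rho_ne^y)$ tends to one, uniformly in $n$. Therefore $\ell_n(p)\sim\gamma^{-1}\ln|\ln p|$. By the mean value theorem, as $p\to0$ and uniformly over $0<p'<p$,
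\[
\ell_n(p')-\ell_n(p)=\frac{1+o(1)}{\gamma}\ln\frac{|\ln p'|}{|\ln p|}+o\Bigl(\frac1{|\ln p|}\Bigr).
\]
The same holds for $\ell$. Taking $p'=1/N$ and $p=d/N$ gives the stated ratio. Taking $p'=up$, using $\ln(1+v)\le v$ and integrating over $u\in(0,1)$ gives the bound on $\Phi$.
\end{IEEEproof}

\section{Proofs for the Test Channel}\label{app:test}

In the test channel there are $N'=N/b$ bands. Each list consists of $M'=\lceil M/b\rceil$ uniformly random bands. Let $L(k)$ be the number of users on RE $k$. Since all cross gains are equal, a placement of some of the users on their lists is an equilibrium for them exactly when $L(a_n)\le L(k)+1$ for every placed $n$ and every $k\in\M_n$. The next lemma is the familiar insertion argument for congestion games \cite{Mil}.

\begin{lem}\label{lem:insert}
Given an equilibrium for a subset of the users, there is a PNE for all users in which no RE has a smaller load. In particular, a PNE always exists.
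\end{lem}

\begin{IEEEproof}
It suffices to add one user. Let $L$ denote the old loads, and put him on a listed RE that minimizes $L$. We maintain two properties. The current loads equal $L$ except for one extra user on some RE $k$, and every user satisfies $L(a_n)\le1+\min_{k'\in\M_n}L(k')$. Only a user on $k$ can then want to move, and only to an RE with $L(k')<L(k)$. Move such a user to a listed RE that minimizes $L$. Both properties persist and $L(k)$ decreases, so the process ends.
\end{IEEEproof}

Let $\ba^*$ be a PNE with the most sharing users, chosen as a function of the lists alone. Let $S^*$ be its set of sharing users, and put $Z_n=\ln(1+X_{n,a_n^*})$. Given the lists and the sorted gains of all users, the ranks of the bands within each list are uniformly random, independently between users. So the band of $a_n^*$ has a uniform rank in $\{1,\dots,M'\}$. It follows that the $Z_n$ are i.i.d., are independent of the lists, and satisfy
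\begin{equation}\label{eq:Z}
\Pr(Z_n>y)\le\frac NM\Pr(\ln(1+X_{1,1})>y).
\end{equation}
With probability at least $1-1/N$, all $X_{n,k}$ are at most $\bar q(N^{-3})$. Each sharing user then has rate at most $N^{-2}$, so w.h.p.
\begin{equation}\label{eq:Wstar}
W(\ba^*)\le\sum_{n\notin S^*}Z_n+\frac1N .
\end{equation}
The last term is negligible, since a fixed permutation shows that $W^*\to\infty$ in probability.

\subsection{Proof of Theorem \ref{thm:nec}}

\begin{IEEEproof}
Here $b=1$, and the hypothesis implies that $W(\ba^*)/W^*\to1$ in probability.

\emph{Step 1: $M\to\infty$.}
Suppose that $M$ is constant along a subsequence. Let $K_c$ be the number of shared REs in $\ba^*$. The number of REs on no list has mean $N(1-M/N)^N$. It is at most the number of empty REs, which is at most the sum of the $B$-degrees of the shared REs. Each degree has second moment at most $M^2+M$. The Cauchy--Schwarz inequality gives
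\[
N^2(1-M/N)^{2N}\le\E K_c\cdot N(M^2+M).
\]
Thus $\E K_c\ge cN$ for a constant $c>0$.

Let $A$ consist of the non-sharing users and the user of smallest index on each shared RE. Moving all other users to distinct empty REs shows that $W^*\ge\sum_{n\in A}Z_n$. The ratio $\sum_{n\notin S^*}Z_n/\sum_{n\in A}Z_n$ is at most one. By exchangeability, its conditional mean given the lists is $1-K_c/|A|$, so its mean is at most $1-c$. But \eqref{eq:Wstar} and the hypothesis force this ratio to tend to one in probability, a contradiction.

\emph{Step 2: $\ell$ is slowly varying.}
Otherwise, for some $\eta\in(0,1)$, we have $\ell(2p)\le(1-\eta)\ell(p)$ along a sequence $p\to0$. Fix $d\ge16$ with $4\ln d/d\le\eta/2$, and take $N=\lceil d/p\rceil$. Then $d\le pN\le d+1$, and \eqref{eq:maximal} gives $W^*\ge(1-\eta/2)N\ell(p)$ w.h.p.

Let $\Sigma$ be the sum of $\ln(1+X_{n,k})$ over the edges of $H(2pN)$. Let $\Sigma'\le W^*$ be the same sum over a maximal matching chosen as a function of this graph. W.h.p.\ the graph has at most $3dN$ edges and the matching has at least $N/2$. Given the graph, the values on its edges are i.i.d., so the conditional mean of $\Sigma'/\Sigma$ is then at least $1/(6d)$. As $\Sigma'/\Sigma\le1$, we obtain
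\[
\Pr(\Sigma\le12d\,W^*)\ge\frac1{12d}-o(1).
\]

Given the sorted gains, the mean of $\sum_nZ_n\mathbf 1\{Z_n>\ell(2p)\}$ is at most $\Sigma/M$. By Step 1 and Markov's inequality, this sum is at most $\Sigma/\sqrt M$ w.h.p. Hence, with probability at least $1/(12d)-o(1)$,
\[
\frac{W(\ba^*)}{W^*}\le\frac{N\ell(2p)+\Sigma/\sqrt M+1/N}{W^*}\le\frac{1-\eta}{1-\eta/2}+o(1).
\]
This is again a contradiction.

\emph{Step 3: The quantile ratio.}
Slow variation and \eqref{eq:maximal}, applied with arbitrarily large fixed $d$, give $W^*\ge(1-o_P(1))N\ell(1/N)$. By \eqref{eq:Z}, w.h.p.\ at least half of the users have $Z_n\le\ell(M/(4N))$, and this level is at most $\ell(1/N)$. Bound the other users' rates by Proposition \ref{prop:order}(a) and Lemma \ref{lem:slow}. This yields
\[
W(\ba^*)\le\frac N2\,\ell\Bigl(\frac M{4N}\Bigr)+\frac N2\,\ell\Bigl(\frac1N\Bigr)+o_P\bigl(N\ell(1/N)\bigr).
\]
Therefore $\ell(M/(4N))/\ell(1/N)\to1$. As in Lemma \ref{lem:slow}, this forces $M/N\to0$. Slow variation now gives (ii).
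\end{IEEEproof}

\subsection{Proof of the Lower Bound in Theorem \ref{thm:rate}(b)}

\begin{lem}\label{lem:many}
In the test channel of order $m$, if $M\to\infty$ and $M\le\ln^2N$, then $|S^*|\ge(2m+3-o_P(1))N\ln M/M$.
\end{lem}

\begin{IEEEproof}
Fix $\varepsilon\in(0,1)$ and put
\[
r=\Bigl\lfloor(1-\varepsilon)\frac{2b+1}{2b}\cdot\frac{N\ln M}{M}\Bigr\rfloor,\qquad s=2br .
\]
Then $s\to\infty$, $s=o(N)$, $N/M=o(s)$ and $sr/(s+r)\le(1-\varepsilon)N\ln M/M$.

\emph{Step 1: A large hole.}
Let $\mathcal Z$ count the holes of $B$ with $s$ users and $r$ whole bands. A list avoids $u$ given bands with probability $\pi(u)=\prod_{v=0}^{u-1}(1-M'/(N'-v))$. Choose two independent uniformly random candidates for such a hole, and let them have $i$ users and $j$ bands in common. Then
\[
\frac{\E\mathcal Z^2}{(\E\mathcal Z)^2}=\E\Bigl[\Bigl(\frac{\pi(2r-j)}{\pi(r)^2}\Bigr)^i\Bigr].
\]
The factors of $\pi$ decrease, so
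\[
\frac{\pi(2r-j)}{\pi(r)^2}\le\frac{\pi(r-j)}{\pi(r)}\le\Bigl(1-\frac{M'}{N'-r}\Bigr)^{-j}=e^{(1+o(1))jM/N}.
\]
Since $i\le s$ and $j\le r$, we have $ij\le(i+j)sr/(s+r)$. With $z=M^{1-\varepsilon/2}$, it follows for large $N$ that
\[
\frac{\E\mathcal Z^2}{(\E\mathcal Z)^2}\le\E z^i\,\E z^j\le\Bigl(1+\frac{zs}N\Bigr)^s\Bigl(1+\frac{zr}{N'}\Bigr)^r=e^{o(s)}.
\]
The second inequality uses $\E\binom it\le\binom st(s/N)^t$ and its analogue for $j$. Hence $\Pr(\mathcal Z>0)\ge e^{-o(s)}$.

Let $f$ be the maximum, over sets of $r$ bands, of the number of lists that avoid the set. Changing one list changes $f$ by at most one, and $f\ge s$ is certified by $s$ lists. For such a function of independent variables, Talagrand's inequality \cite[Theorem 7.7.1]{AS} states that
\[
\Pr(f\le s-t\sqrt s)\Pr(f\ge s)\le e^{-t^2/4}\qquad(t>0).
\]
Take $t=\varepsilon\sqrt s$. We find that w.h.p.\ there is a hole $(S,E)$ in which $|S|=\lceil(1-\varepsilon)s\rceil$ and $E$ consists of $r$ bands, that is, of $s/2$ REs.

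\emph{Step 2: Pairing the users of $S$.}
Let $s_0=\lceil4N'/M'\rceil=o(s)$. We claim that w.h.p., for any $s_0$ users and any set $Q$ of $s$ bands, two of these users have a common band outside $Q$.

If not, at most $N'$ of the $s_0M'\ge4N'$ bands on their lists, counted with multiplicity, lie outside $Q$. For fixed users and fixed $Q$, this has probability at most $[2(s/N')^{3/4}]^{s_0M'}=o(4^{-N})$. A union bound proves the claim.

We can therefore pair users of $S$ greedily, placing each pair on one RE of a new common band, until fewer than $s_0$ remain. This gives $u$ pairs, where $(1-\varepsilon)s-s_0\le2u\le s$.

\emph{Step 3: Placing the other users.}
Set aside $u$ REs of $E$. Take a maximum matching between the $N-2u$ unpaired users and the $N-2u$ REs that are neither set aside nor used by a pair. Suppose that it misses $v>0$ users. The deficiency form of Hall's theorem gives a hole $(S_1,E_1)$ within these sets with $|S_1|+|E_1|=N-2u+v$. Both sides have size at least $v$, and one has size at least $N/3$.

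Fixed sets $S_1,E_1$ form a hole with probability at most $\exp(-|S_1||E_1|M/(bN))$. By a union bound over $4^N$ choices, w.h.p.\ every hole has $|S_1||E_1|\le2bN^2/M$. Thus $v\le6bN/M=o(s)$.

\emph{Step 4: Reaching an equilibrium.}
Go through the $v$ REs missed by the matching. If a currently sharing user has the RE on his list, move one such user to it. This breaks at most $v$ pairs. Afterwards all loads are at most two, and no sharing user has an empty RE on his list. So the placed users are in equilibrium.

Lemma \ref{lem:insert} now gives a PNE with at least $u-v$ shared REs. Hence $|S^*|\ge2(u-v)\ge(1-\varepsilon)s-o(s)$ w.h.p. Since $\varepsilon$ is arbitrary and $2b+1=2m+3$, the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound]
By \eqref{eq:phi}, \eqref{eq:Z} and Lemma \ref{lem:tail},
\[
\E(Z_n-\ell(M/N))_+\le\Phi(M/N)=O(1/\ln N).
\]
So \eqref{eq:Wstar} gives $W(\ba^*)\le(N-|S^*|)\ell(M/N)+O_P(N/\ln N)$. If $M\le\ln^2N$, apply Lemma \ref{lem:many}. If $M>\ln^2N$, the first term of $\Delta_1$ is negligible beside the second, and $|S^*|\ge0$ suffices. In both cases Lemma \ref{lem:tail} yields
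\begin{equation}\label{eq:low}
W(\ba^*)\le N\ell(1/N)\bigl(1-(1-o_P(1))\Delta_1\bigr).
\end{equation}

To bound $W^*$, let $d_1=\ln\ln N$ and $d_2=\ln^2N$. Take a maximal matching of $H(d_1)$ and extend it to a maximal matching of $H(d_2)$. We compare each user's rate with $\ell(1/N)$, using \eqref{eq:maximal} and Lemma \ref{lem:tail}.
\begin{itemize}
\item A user matched in the first stage loses a fraction $o(1/\ln N)$.
\item W.h.p.\ only $o(N)$ users are matched in the second stage, and each loses a fraction $O(1/\ln N)$.
\item W.h.p.\ only $O(N\ln d_2/d_2)=o(N/\ln N)$ users remain unmatched.
\end{itemize}
Hence $W^*\ge N\ell(1/N)(1-o(1/\ln N))$ w.h.p. Together with \eqref{eq:low} and $\Delta_1\ge1/\ln N$, this gives $\PPoA\ge1+(1-o_P(1))\Delta_1$.
\end{IEEEproof}

\end{document}
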